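\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\IS{\mathbb{S}}
\def\mcG{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Counting the Pivots of an Arbitrary Simplex Method\\ on Random Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We analyze the simplex method, with an arbitrary pivot rule, in Borgwardt's
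rotation-symmetry model with $m$ constraints and a fixed number $n$ of variables.
For every distribution in the model, all monotone paths have
$m^{1/(n-1)}(\log m)^{O(1)}$ edges, with high probability and on average.
Up to the logarithms, this extends Borgwardt's rate for the shadow vertex rule to
all rules. For distributions with log-concave tails we find the exact order of the
number of pivots, and it does not depend on the rule: it is $m^{1/(n-1)}$ for the
sphere, $m^{1/(n+1)}$ for the ball and $\sqrt{\log m}$ for the Gaussian. As a
consequence, the longest visibility walk in the Delaunay triangulation of $m$ random
points on the $d$-sphere has expected length $\Theta(m^{1/d})$.
{\bf AMS classification numbers:} 90C05, 68Q25, 60D05, 52B05.
}\end{quote}

\section{Introduction}

This paper determines how the average number of pivots of the simplex method grows with
the number of constraints, without making any assumption on the pivot rule.

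The simplex method solves a linear program by following a path in the graph of the
feasible polyhedron along which the objective increases. The pivot rule selects the
path. Since the work of Klee and Minty~\cite{KM} the classical rules are known to be slow
in the worst case. This is so even for a fixed number $n$ of variables: with $m$
constraints, Dantzig's rule may take of the order of $m^{\lfloor n/2\rfloor}$
pivots~\cite{AZ}, the largest order that the number of vertices can have.

The average case looks very different. Borgwardt~\cite{Bo82,Bo87,Bo99} considered
independent constraints with a common rotation-invariant distribution, and proved that the
paths of the shadow vertex rule have $O(n^2m^{1/(n-1)})$ edges on average. Other
probabilistic models were studied by Smale~\cite{Sm} and by Adler, Karp and
Shamir~\cite{AKS}, among others. Later, Spielman and Teng~\cite{ST} introduced smoothed
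analysis, and their bounds have been much improved since~\cite{DH,BaHu}. These analyses
concern parametric rules, for which there is a static test telling whether a given
vertex lies on the path. There is no such test for Dantzig's rule, steepest edge, greatest
improvement or random edge, whose paths are only described step by step. To extend the
analysis to such rules is an old problem, see~\cite{Bo87,Sha,ST}.

In Borgwardt's model, lower bounds valid for all rules are known for constraints
uniform on the sphere. They were obtained by Borgwardt and Huhn~\cite{BoHu} and by
Bonnet, Dadush, Grupel, Huiberts and Livshyts~\cite{BDGHL}. The latter show that the
diameter of the graph has order $m^{1/(n-1)}$ when $n$ is fixed. For the classical rules
we know of no upper bound in the literature other than the number of vertices, which has
order $m$. The closest result comes from computational geometry. Devillers and
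Hemsley~\cite{DeHe} proved that the worst visibility walk in a planar random Delaunay
triangulation has length $O(\sqrt m)$. This is a flat analogue of the case of the sphere
with $n=3$.

We close this gap in every fixed dimension, for all rules at once.
\medskip

Some notation is needed for the statement. Fix $n\ge2$ and put $d:=n-1$. Let
$a_1,\dots,a_m$ be independent copies of a rotation-invariant random vector $a=rv$ in
$\R^n$. Here $v$ is uniform on the unit sphere $\IS^d$ and $r>0$ is independent of $v$.
The linear program is
$$
  \max_{x\in P}\ \ip cx,\qquad P:=\{x\in\R^n\mid \ip{a_i}{x}\le1,\ 1\le i\le m\}.
$$
A path in the graph of $P$ is {\em $c$-monotone} if $\ip c{\cdot}$ strictly increases along
it. We denote by $H(P,c)$ the largest number of edges of such a path. It bounds the number of
pivots for every rule and every starting vertex. We denote by $d_P$ the distance in the graph of $P$.

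We say that $a$ has {\em log-concave tails} if the function $T(s):=\Prob\{r\ge s\}$ is
log-concave on $\R$. This holds for the uniform distribution on the sphere and for all
rotation-invariant log-concave densities. To such a distribution and to $m$ we associate an
{\em angular scale} $\theta$, defined in \S\ref{sec:scale}. Up to factors depending on $n$,
its inverse is as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & sphere & ball & Gaussian\\ \hline
\rule{0pt}{12pt}$1/\theta$ & $m^{1/(n-1)}$ & $m^{1/(n+1)}$ & $\sqrt{\log m}$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $n$, such that the following holds for all
$m\ge C$.
\begin{description}
\item[(i)] For every rotation-invariant distribution and every $c\in\IS^d$, with
probability at least $1-m^{-n}$,
$$
   H(P,c)\le m^{1/(n-1)}(\log m)^C .
$$
The same bound holds for $\Exp H(P,c)$.
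\item[(ii)] Assume that the tails are log-concave and let $C\le k\le1/\theta$. With
probability at least $1-\theta^{-C}\exp(-k^{1/C})$, for all $c\in\IS^d$ and all vertices
$x,x'$, every $c$-monotone path from $x$ to $x'$ has at most $C(d_P(x,x')+k)$ edges.
\item[(iii)] Assume that the tails are log-concave. Then
$$
   \Exp\max_{c\in\IS^d}H(P,c)\le \frac C\theta .
$$
Conversely, let $c_0,c\in\IS^d$ make an angle $\alpha\ge\sqrt\theta$. With probability at least
$\frac12$, $P$ is bounded and every path from the optimal vertex for $c_0$ to the optimal
vertex for $c$ has at least $\alpha/(C\theta)$ edges.
\end{description}
\end{theorem}

The first claim in part~(i) follows from Proposition~\ref{prop:general}, and part~(ii) from
Propositions~\ref{prop:upper} and~\ref{prop:lower}. The remaining claims are proved in
Section~\ref{sec:expect}.

\begin{remark}
By part~(iii), the exponent $1/(n-1)$ in part~(i) cannot be lowered for any rule. We do not
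know whether the logarithmic factor is needed when the tails are not log-concave. We also
stress that our results concern the dependence on $m$. Our constants are not polynomial
in $n$, and we do not decide whether a classical rule is polynomial on average when $n$ grows.
\end{remark}

Our proofs attach to each edge a condition number, the inverse of the rate at which the
objective grows along it. A monotone path cannot travel far on well-conditioned edges. An
edge is ill-conditioned only if some constraint lies in a thin tube around a set of degenerate
data. Such edges are present all over the polyhedron, and a pivot rule may seek them out. We
therefore locate them on a grid on the sphere and show that, outside a small set of inputs, no
curve passes near many of them. The combination of a measure of progress with a percolation
estimate is the strategy of~\cite{DeHe}. Our way of counting sparse subsets of a curve comes from
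the theory of greedy lattice animals~\cite{CGGK}. For a general distribution there is an
additional difficulty. Facets of all sizes may coexist, and one large facet forces many small
edges to be ill-conditioned. We deal with this by ordering the constraints and using the convexity
of the faces.

Section~\ref{sec:tools} collects our tools. Section~\ref{sec:general} treats general
distributions and Section~\ref{sec:logconcave} those with log-concave tails.
Section~\ref{sec:expect} passes to expected values. Some lemmas are only stated in
Section~\ref{sec:tools}, and their proofs are in Section~\ref{sec:proofs}.
Section~\ref{sec:walks} gives the application to Delaunay triangulations.

\section{The basic tools}\label{sec:tools}

From now on $C$ denotes a large constant that depends only on $n$ and may change from line to
line, and $m$ is large in terms of $n$. We often use that a binomial variable of mean $\mu$ is
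zero with probability at most $e^{-\mu}$, and is at least $K$ with probability at most
$(e\mu/K)^K$.

\subsection{Edges and slopes}

Write $a_i=r_iv_i$ and $b_i:=1/r_i$, so that the $i$th constraint is $\ip{v_i}{x}\le b_i$. Let
$\Phi_i$ be the possibly empty set of points of $P$ where equality holds. Almost surely any $n$
of the $v_i$ are linearly independent and no $n+1$ of the $\Phi_i$ meet. We assume this
throughout. Then each vertex lies in exactly $n$, and each edge in exactly $d$, of the $\Phi_i$.
We call the corresponding $i$ its {\em indices}. They determine the vertex or the edge. For
$x\ne0$ we put $\hat x:=x/\|x\|$.

For a set of indices $I$ let $V_I$ be the span of the $v_i$, $i\in I$, and let $c_I$ be the
orthogonal projection of $c$ onto $V_I^\perp$. Along an edge with set of indices $I$ the objective
varies at the rate
$$
   \|c_I\|=\dist(c,V_I)
$$
per unit of Euclidean length. This is the {\em slope} of the edge, the inverse of the condition
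number mentioned above. Here and below $\dist$ is the Euclidean distance.

\subsection{Grids, tubes and tours}

We denote by $d_\IS$ the angular distance on $\IS^d$ and by $B(u,\rho)$ the closed cap of center
$u$ and angular radius $\rho$. For $\rho\le\pi$ its normalized measure lies between $\rho^d/C$
and $C\rho^d$.

For $0<\theta\le1$ we fix a maximal $\theta$-separated subset $\mcG_\theta$ of $\IS^d$, the
{\em grid} of mesh $\theta$. The caps $B(y,\theta)$, $y\in\mcG_\theta$, cover $\IS^d$. A cap of
radius $s\theta$, $s\ge1$, contains at most $Cs^d$ grid points, and
$1/\theta\le|\mcG_\theta|\le C\theta^{-d}$. A {\em $j$-tour} is a sequence $y_1,\dots,y_j$ of
distinct grid points. Its {\em length} is $\sum_id_\IS(y_i,y_{i+1})$. The next two lemmas are proved
in \S\ref{sec:proof-grid}.

\begin{lemma}\label{lem:tube}
Let $W$ be a proper linear subspace of $\R^n$, $0<\rho\le1$ and $\delta>0$. The set of
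$v\in B(u,\rho)$ with $\dist(v,W)\le\delta\rho$ has measure at most $C\delta\rho^d$.
\end{lemma}

\begin{lemma}\label{lem:tours}
For $K\ge1$, the number of $j$-tours of length at most $Kj\theta$ is at most
$C\theta^{-d}(CK)^{nj}$.
\end{lemma}

\subsection{Correlation}

An event determined by a finite set of points is {\em increasing} if it is preserved when
points are added, and {\em decreasing} if it is preserved when points are removed.

\begin{lemma}\label{lem:NA}
Let $R_1,\dots,R_j\subset\R^n$ be disjoint Borel sets and let $E_s$ be an event determined by the
set of those $a_i$ that lie in $R_s$. If the $E_s$ are all increasing, or all decreasing, then
$\Prob(\bigcap_sE_s)\le\prod_s\Prob(E_s)$.
\end{lemma}

\begin{proof}
Let $N_s$ be the number of points in $R_s$. Given $N_1,\dots,N_j$, the events are independent. Their
conditional probabilities are nonnegative functions $f_s(N_s)$, all monotone in the same direction.
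The multinomial distribution is negatively associated~\cite{JP}, which gives
$\Exp\prod_sf_s(N_s)\le\prod_s\Exp f_s(N_s)$ for such functions.
\end{proof}

\subsection{The scale of a distribution}\label{sec:scale}

Assume that $a$ has log-concave tails. Let $h>0$ be the number with
$\Prob\{\ip au\ge h\}=1/m$ for $u\in\IS^d$. We define
$$
   w:=\sup\{s\ge0\mid T(h+s)\ge T(h)/e\},\qquad \theta:=\sqrt{w/h}.
$$
Multiplying $a$ by a constant changes neither $\theta$ nor the paths of $P$. When dealing with
log-concave tails we therefore assume that $h=1$, so that $w=\theta^2$. The following is proved
in \S\ref{sec:proof-scale}.

\begin{lemma}\label{lem:scale}
The function $T$ is continuous on $(-\infty,1]$ and
\begin{description}
\item[(i)] $T(1+s\theta^2)\le e^{-s}\,T(1)$ for $s>1$, and $T(s-\theta^2)\le e\,T(s)$ for $s\le1$;
\item[(ii)] $\theta^{-d}/C\le m\,T(1)\le C\theta^{-d}$;
\item[(iii)] $m^{-1/d}/C\le\theta\le 2(\log m)^{-1/2}$.
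\end{description}
\end{lemma}

In particular $\theta$ is small when $m$ is large, uniformly in the distribution. The values given
in the introduction are easily checked. Before the normalization, $T(h)=1$ for the sphere and
$T(h)$ has order $\theta^2$ for the ball, and part~(ii) applies. For the Gaussian, $h$ has order
$\sqrt{\log m}$ and $w$ has order $1/h$.

\section{Counting pivots for an arbitrary distribution}\label{sec:general}

We prove a statement in which the right-hand side is not random at all. The first claim in
Theorem~\ref{thm:main}(i) follows from it by conditioning on $r_1,\dots,r_m$ and reordering the
constraints.

\begin{proposition}\label{prop:general}
Fix $0<b_1\le\dots\le b_m$ and $c\in\IS^d$, and let $v_1,\dots,v_m$ be independent and uniform on
$\IS^d$. With probability at least $1-m^{-n}$ we have $H(P,c)\le m^{1/d}(\log m)^C$.
\end{proposition}

The proof takes up this section. We put $\ell:=\log m$ and write $X\lesssim Y$ for
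$X\le\ell^CY$. The exponent $C$ depends only on $n$. In particular, it does not depend on the
parameters $\delta$ and $\eta_s$ below.

Let $\theta_i:=i^{-1/d}$. For $\nu\ge0$, the indices $i\le m$ with $2^\nu\le i<2^{\nu+1}$ form the
{\em band} of scale $\lambda=2^{-\nu/d}$. It has at most $\lambda^{-d}$ elements, and they satisfy
$\lambda/2\le\theta_i\le\lambda$. There are at most $2\ell$ bands. Consider the following properties.
\begin{description}
\item[(a)] For all $i\le m$, every cap of radius $\ell^2\theta_i$ contains one of $v_1,\dots,v_i$.
\item[(b)] For all $i\le m$, every cap of radius $10\ell^2\theta_i$ contains at most $\ell^{2d+1}$
of $v_1,\dots,v_i$.
\end{description}
The binomial estimates, with a union bound over $i$ and over caps centered on $\mcG_{\theta_i}$, show that
both hold except with probability $Cm^2\exp(-\ell^2/C)$.

We say that $j$ is a {\em neighbor} of $i$ if $j<i$ and $d_\IS(v_i,v_j)\le2\ell^2\theta_j$.

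\begin{lemma}\label{lem:record}
Assume {\rm(a)} and {\rm(b)}.
\begin{description}
\item[(i)] If $x\in\Phi_i$ then $d_\IS(\hat x,v_i)\le\ell^2\theta_i$. Hence, if $j<i$ and $\Phi_j$
meets $\Phi_i$, then $j$ is a neighbor of $i$.
\item[(ii)] A cap of radius $5\ell^2\lambda$ contains $v_i$ for at most $\ell^{2d+1}$ indices $i$ in
the band of scale $\lambda$. For every $u\in\IS^d$, at most $N:=2\ell^{2d+2}$ indices $j$ satisfy
$d_\IS(u,v_j)\le3\ell^2\theta_j$. In particular, every index has at most $N$ neighbors.
\item[(iii)] Let $k_0:=\lceil\ell^{2d}\rceil$. Then $\|x\|\le2b_{k_0}$ for all $x\in P$.
\end{description}
\end{lemma}

\begin{proof}
(i) For $j\le i$ we have $\ip{v_j}{x}\le b_j\le b_i=\ip{v_i}{x}$. So $v_i$ is closest to $\hat x$
among $v_1,\dots,v_i$, and (a) applies.

(ii) Apply (b) to the last index of the band, and then add over the bands.

(iii) By (a), some $j\le k_0$ has $d_\IS(\hat x,v_j)\le1$. Hence
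$\|x\|/2\le\ip{v_j}{x}\le b_{k_0}$.
\end{proof}

After scaling $P$ we assume that $b_{k_0}=1$. Under (a), all points of $P$ then have norm at most
$2$, and the points of $\Phi_i$ with $i\ge k_0$ have norm at least $1$.

\begin{definition}
An index $i$ is {\em $\delta$-bad} if there is a set $I$ of at most $d-1$ neighbors of $i$ such that
$\dist(v_i,\R c+V_I)\le\delta\theta_i$.
\end{definition}

\begin{lemma}\label{lem:bad}
There is $C_0$, depending only on $n$, with the following property. Let $0<\delta\le\ell^{-C_0}$. Except
with probability $Cm^2\exp(-\ell^2/C)$, every curve $\Gamma\subset\IS^d$ of length $\Lambda$
satisfies
$$
   \sum_i\theta_i\lesssim\delta^{1/n}\Lambda+1,
$$
where the sum is over the $\delta$-bad indices with $d_\IS(v_i,\Gamma)\le\ell^2\theta_i$.
\end{lemma}

\begin{proof}
Fix a band, of scale $\lambda$. Call $y\in\mcG_\lambda$ {\em marked} if it is the grid point closest to
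$v_i$ for some $\delta$-bad index $i$ of the band. For $i$ in the band, let $J$ be the set of $j<i$ with
$d_\IS(y,v_j)\le3\ell^2\theta_j$. Let $E(i,y)$ be the event that $|J|\le N$, that $v_i\in B(y,\lambda)$, and
that $\dist(v_i,\R c+V_I)\le\delta\lambda$ for some $I\subset J$ with $|I|\le d-1$. If (a) and (b) hold and
$i$ marks $y$, then $E(i,y)$ occurs. The set $J$ is determined by $v_1,\dots,v_{i-1}$, so
Lemma~\ref{lem:tube} gives
$$
   \Prob\big(E(i,y)\mid v_1,\dots,v_{i-1}\big)\le p\lambda^d,\qquad p:=CN^d\delta .
$$
Distinct grid points are marked by distinct indices, and the band has at most $\lambda^{-d}$ indices. Hence
the probability that (a) and (b) hold and that $j$ given grid points are all marked is at most $p^j$.

Take $K$ such that $(CK)^np=1/e$, with $C$ as in Lemma~\ref{lem:tours}. Then
$1/K\lesssim\delta^{1/n}$, and $K\ge8\ell^2$ if $C_0$ is large. By Lemma~\ref{lem:tours}, after excluding an
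event of probability $Cm\exp(-\ell^2)$, there is no $j$-tour of marked points with $j\ge\ell^2$ and length at
most $Kj\lambda$.

Suppose that $j$ marked points lie within $2\ell^2\lambda$ of $\Gamma$. Ordered along $\Gamma$, they form
a tour of length at most $\Lambda+4j\ell^2\lambda\le\Lambda+Kj\lambda/2$. Therefore
$j\le\max\{\ell^2,2\Lambda/(K\lambda)\}$. By Lemma~\ref{lem:record}(ii) each point is marked by
$\lesssim1$ indices. So the band contributes $\lesssim j\lambda\lesssim\delta^{1/n}\Lambda+1$ to the sum. We
conclude by adding over the bands.
\end{proof}

The next lemma is the geometric step. It says that, inside a face of $P$, the facets that are almost
orthogonal to the objective are all close to the top or to the bottom of that face.

Let $I$ be a set of at most $d-1$ indices with $c_I\ne0$. We put $\theta_I:=\theta_{\max I}$, and
$\theta_\emptyset:=1$. Let $i$ be larger than all the elements of $I$, let $v_i'$ be the projection of
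$v_i$ onto $V_I^\perp$, and let $\sigma(I,i)$ be the sine of the angle between $v_i'$ and $c_I$. Then
\begin{equation}\label{eq:sigma}
  \|c_{I\cup\{i\}}\|=\sigma(I,i)\,\|c_I\|,\qquad
  \dist(v_i,\R c+V_I)=\sigma(I,i)\,\|v_i'\| .
\end{equation}
If the elements of $I$ are neighbors of $i$, we also have
\begin{equation}\label{eq:vprime}
   \|v_i'\|\le2\ell^2\theta_I .
\end{equation}

\begin{lemma}\label{lem:top}
Assume {\rm(a)} and {\rm(b)}. Fix $I$ as above, a band of scale $\lambda$, a number
$0<\sigma\le\frac12$ and a sign $\epsilon$. Let $X$ be the union of the sets
$\Phi_i\cap\bigcap_{j\in I}\Phi_j$ over those $i$ in the band that are larger than all the elements of $I$
and satisfy $\sigma(I,i)\le\sigma$ and $\epsilon\ip{v_i'}{c_I}>0$. Then, for all $x,x'\in X$,
$$
  \|x'-x\|\lesssim\sigma\theta_I+\lambda,\qquad
  |\ip c{x'-x}|\lesssim\sigma\,\|c_I\|\,(\sigma\theta_I+\lambda).
$$
\end{lemma}

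\begin{proof}
Let $\pi$ be the orthogonal projection onto $(\R c+V_I)^\perp$ and let $f:=\epsilon c_I/\|c_I\|$. Take
$x\in X$ and a corresponding index $i$. By Lemma~\ref{lem:record}, \eqref{eq:sigma} and~\eqref{eq:vprime},
$$
  \|\pi x\|\le2\|\pi\hat x\|\le2\big(\|\pi v_i\|+\ell^2\theta_i\big)\lesssim\sigma\theta_I+\lambda .
$$
Now let $x'\in X$. The vector $x'-x$ belongs to $V_I^\perp$, so
$\ip{v_i'}{x'-x}=\ip{v_i}{x'-x}\le0$. The angle between $v_i'$ and $f$ is at most $\arcsin\sigma$, and the
component of $v_i'$ orthogonal to $f$ is $\pi v_i$. Hence
$$
   \ip f{x'-x}\le\tan(\arcsin\sigma)\,\|\pi(x'-x)\|\lesssim\sigma(\sigma\theta_I+\lambda).
$$
Exchanging $x$ and $x'$ we get the same bound for $|\ip f{x'-x}|$. Both claims follow, since
$x'-x=\ip f{x'-x}f+\pi(x'-x)$ and $|\ip c{x'-x}|=\|c_I\|\,|\ip f{x'-x}|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $\eta_1,\dots,\eta_d\in(0,\frac14]$ be negative powers of $\ell$, to be chosen at the end. Put
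$$
  \delta_s:=4\ell^2\sqrt{\eta_s}\quad(1\le s\le d),\qquad
  \Pi_s:=\prod_{s<s'\le d}\eta_{s'}\quad(0\le s\le d).
$$
We assume (a), (b) and the conclusion of Lemma~\ref{lem:bad} for $\delta_1,\dots,\delta_d$. This
excludes an event of probability less than $m^{-n}$. Fix a $c$-monotone path and let $L$ be its Euclidean
length. We say that $i$ is {\em met} if the path meets $\Phi_i$.

\smallskip\noindent
{\bf Claim 1.}\quad{\sl The radial projection $\Gamma\subset\IS^d$ of the path has length $\lesssim L+1$.
Moreover $\sum_{i\ {\rm met}}\theta_i\lesssim L+1$, and the path has $\lesssim m^{1/d}(L+1)$ vertices.}
\smallskip

The projection does not lengthen an edge that has an index $i\ge k_0$. There are at most
$k_0^d\lesssim1$ other edges, and each projects to an arc of length at most $\pi$. This proves the first
assertion. Consequently, for every band, $\Gamma$ is covered by $\lesssim(L+1)/\lambda$ caps of radius
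$\lambda$. By Lemma~\ref{lem:record}(i,ii), $\lesssim(L+1)/\lambda$ indices of the band are met. This gives
the second assertion. For the third, note that $\theta_i\ge m^{-1/d}$ and that a vertex is determined by
its largest index and $d$ neighbors of that index. Claim~1 is proved.
\smallskip

It remains to bound $L$ by a power of $\ell$. Consider an edge of the path, with indices
$i_1<\dots<i_d$, and put $\sigma_s:=\sigma(\{i_1,\dots,i_{s-1}\},i_s)$. Its slope is positive, so these
numbers are well defined and positive. By~\eqref{eq:sigma} the slope is $\sigma_1\cdots\sigma_d$. The
{\em type} of the edge is the largest $s$ with $\sigma_s\le\eta_s$, or $0$ if there is none.

Edges of type $0$ have slope at least $\Pi_0$. The objective varies by at most $4$ on $P$, so their total
length is at most $4/\Pi_0$. To an edge of type $s\ge1$ we associate the pair $(I,\lambda)$, where
$I=\{i_1,\dots,i_{s-1}\}$ and $\lambda$ is the scale of the band of $i_s$.

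\smallskip\noindent
{\bf Claim 2.}\quad{\sl The edges of type $s$ with a given pair $(I,\lambda)$ have total length
$\lesssim(\eta_s\theta_I+\lambda)/\Pi_s$.}
\smallskip

Divide these edges into classes, according to the sign of $\ip{v_{i_s}'}{c_I}$ and to the power
$\sigma$ of $\frac12$ for which $\sigma/2<\sigma_s\le\sigma$. Note that $\sigma\le2\eta_s\le\frac12$. The
edges of a class have slope at least $\|c_I\|\sigma\Pi_s/2$ and lie in the set $X$ of Lemma~\ref{lem:top}.
As the path is monotone, the objective takes its values on them in intervals with disjoint interiors. By
Lemma~\ref{lem:top}, their total length is $\lesssim(\sigma\theta_I+\lambda)/\Pi_s$.

It now suffices to see that there are $\lesssim1$ nonempty classes. If $\lambda$ is the scale of a band
containing an index below $k_0$, this holds because that band has $\lesssim1$ elements. Otherwise
$\lambda\le\frac12$, and there are $\lesssim1$ classes with $\sigma\ge\lambda$. For each sign, the edges
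of the other classes lie in the set $X$ corresponding to $\sigma=\lambda$. This set has diameter
$\lesssim\lambda$ and its points have norm at least $1$. By Lemma~\ref{lem:record}(i), the vectors $v_{i_s}$
of these edges lie in a cap of radius $\lesssim\lambda$. By Lemma~\ref{lem:record}(ii) there are
$\lesssim1$ possibilities for $i_s$, and $i_s$ determines the class. Claim~2 is proved.

\smallskip\noindent
{\bf Claim 3.}\quad{\sl The edges of type $s$ have total length
$\lesssim\big(\eta_s^{1/(2n)}(L+1)+1\big)/\Pi_s$.}
\smallskip

We add the bound of Claim~2 over the pairs that occur. A nonempty $I$ consists of its largest element,
which is met, and of neighbors of this element. So $\sum_I\theta_I\lesssim L+1$ by Claim~1, and the
pairs with $\lambda\le\sqrt{\eta_s}\,\theta_I$ contribute $\lesssim\sqrt{\eta_s}\,(L+1)/\Pi_s$.

For a pair with $\lambda>\sqrt{\eta_s}\,\theta_I$, choose one of its edges and put $i:=i_s$.
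By~\eqref{eq:sigma} and~\eqref{eq:vprime},
$$
   \dist(v_i,\R c+V_I)\le2\ell^2\eta_s\theta_I\le2\ell^2\sqrt{\eta_s}\,\lambda\le\delta_s\theta_i .
$$
Thus $i$ is met and is $\delta_s$-bad, and the pair contributes $\lesssim\theta_i/\Pi_s$. An index $i$
arises from $\lesssim1$ pairs, because $I$ consists of neighbors of $i$. Lemma~\ref{lem:bad}, applied to
$\Gamma$, now proves Claim~3.
\smallskip

Altogether there is $C_1$, depending only on $n$, such that
$$
   L\le\frac4{\Pi_0}+\ell^{C_1}\sum_{s=1}^d\frac{\eta_s^{1/(2n)}(L+1)+1}{\Pi_s}.
$$
The product $\Pi_s$ only involves the $\eta_{s'}$ with $s'>s$. We can therefore choose
$\eta_d,\eta_{d-1},\dots,\eta_1$ in this order, with exponents depending only on $n$, so that
$\delta_s\le\ell^{-C_0}$ and $\ell^{C_1}\eta_s^{1/(2n)}/\Pi_s\le1/(2d)$. Then $L\le L/2+\ell^C$, and Claim~1
completes the proof.
\end{proof}

\section{Counting pivots for log-concave tails}\label{sec:logconcave}

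In this section the tails are log-concave and $h=1$. We use a single grid $\mcG:=\mcG_\theta$, where
$\theta$ is the scale of the distribution. Two grid points are {\em adjacent} if their distance is at most
$2\theta$. For $Z\subset\IS^d$ let $A(Z)$ be the set of $y\in\mcG$ such that $B(y,\theta)$ meets $Z$. If $Z$ is
connected, so is $A(Z)$ for this adjacency. We put
$$
   F(u):=\max_i\ip{a_i}{u}.
$$
If $x\in\Phi_i$ then $\|x\|=1/F(\hat x)$ and $i$ attains the maximum at $\hat x$.

Let $p:=n(n+1)$ and $q:=p+d+2$. Let $t_0$ be a large power of $2$, depending only on $n$. Given
$C\le k\le1/\theta$, let $t_*$ be the largest power of $2$ not exceeding $k^{1/q}$. Then
$t_0\le t_*\le\theta^{-1/2}$. A {\em level} is a power of $2$ in $[t_0,t_*]$. For a level $t$ we define
$$
  s_t:=\max\{s\in[0,t]\mid T(1-s\theta^2)\le t\,T(1)\},\qquad\rho_t:=1-(s_t+5)\theta^2 .
$$
By Lemma~\ref{lem:scale},
\begin{equation}\label{eq:rho}
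   \rho_t\ge1-2t\theta^2\qquad\mbox{and}\qquad m\,T(\rho_t)\le Ct\theta^{-d}.
\end{equation}

\begin{definition}
A point $y\in\mcG$ is {\em $t$-defective} if the constraints with $v_i\in B(y,4t\theta)$ satisfy one of the
following conditions.
\begin{description}
\item[(D1)] One of them has $r_i>1+t\theta^2$.
\item[(D2)] More than $t^{n+1}$ of them have $r_i\ge\rho_t$.
\item[(D3)] For some $u\in B(y,2\theta)$, all of them have $\ip{a_i}{u}<\rho_t$.
\end{description}
\end{definition}

The first two events are increasing and the third is decreasing.

\begin{lemma}\label{lem:defect}
Each of these three events has probability at most $\exp(-\sqrt t/C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale}, (D1) has probability at most $Ct^de^{-t}$. By~\eqref{eq:rho}, the number in (D2) has
mean at most $Ct^n$, so (D2) has probability at most $e^{-t}$.

For (D3), suppose first that $s_t<t$. Then $T(1-s_t\theta^2)=t\,T(1)$, and the number of constraints with
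$v_i\in B(y,\theta)$ and $r_i\ge1-s_t\theta^2$ has mean at least $t/C$. Any of them satisfies
$\ip{a_i}{u}\ge(1-s_t\theta^2)\cos3\theta\ge\rho_t$ on $B(y,2\theta)$. Suppose now that $s_t=t$. The number
of constraints with $v_i\in B(y,\sqrt t\,\theta/2)$ and $r_i\ge1$ has mean at least $\sqrt t/C$. Any of them
satisfies $\ip{a_i}{u}\ge\cos(\sqrt t\,\theta)\ge\rho_t$ on $B(y,2\theta)$. In both cases (D3) forces the
number in question to be zero.
\end{proof}

Suppose that no grid point is $t_*$-defective. For $y\in\mcG$ we then let $\tau(y)$ be the least level $t$
such that $y$ is not $t'$-defective for any level $t'\ge t$.

\begin{lemma}\label{lem:local}
Suppose that no grid point is $t_*$-defective. Then $|F-1|\le2t_*\theta^2$ on $\IS^d$, and $P$ is bounded.
Furthermore, let $y\in\mcG$ and $t:=\tau(y)$. If $x\in\Phi_i$ and $\hat x\in B(y,2\theta)$, then
$$
    v_i\in B(y,4t\theta)\qquad\mbox{and}\qquad r_i\ge\rho_t .
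$$
In particular, at most $t^p$ vertices of $P$ project into $B(y,2\theta)$.
\end{lemma}

\begin{proof}
As (D1) and (D3) fail everywhere at level $t_*$, we have $r_i\le1+t_*\theta^2$ for all $i$, and
$F\ge\rho_{t_*}$. This proves the first claim.

Since (D3) fails for $y$ at level $t$, we have $r_i\ge\ip{a_i}{\hat x}=F(\hat x)\ge\rho_t$. Assume that
$\varphi:=d_\IS(v_i,y)>4t\theta$. Let $t'$ be the least level with $\varphi\le4t'\theta$, or $t':=t_*$ if there is
none. In both cases $t'\ge t$, $\varphi>2t'\theta$ and $r_i\le1+t'\theta^2$. Hence $d_\IS(v_i,\hat x)\ge t'\theta$ and
$$
  \ip{a_i}{\hat x}\le(1+t'\theta^2)\cos(t'\theta)\le1+t'\theta^2-\frac{(t'\theta)^2}{3}<1-2t'\theta^2\le\rho_t,
$$
a contradiction. The last claim holds because (D2) fails and a vertex is determined by its $n$ indices.
\end{proof}

Next we bring in the objective. For $c,u\in\IS^d$ let $\chi_c(u):=\dist(u,\R c)$. This is the sine of the
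angle between $c$ and $u$, and is $1$-Lipschitz in each of them for $d_\IS$. Let $\eta>0$. We call
$y\in\mcG$ {\em $c$-flat} if $\chi_c(y)\ge8t_0\theta$ and there is a set $I$ of $d$ indices such that
$$
   v_i\in B(y,4t_0\theta)\ \mbox{ and }\ r_i\ge\rho_{t_0}\ \mbox{ for $i\in I$},\qquad
   \dist(c,V_I)<\eta\,\chi_c(y).
$$
This is an increasing event.

\begin{proposition}\label{prop:event}
One can choose $t_0$ and $\eta$, depending only on $n$, so that the following holds with probability at
least $1-\theta^{-C}\exp(-k^{1/C})$. No grid point is $t_*$-defective, and every connected set
$A\subset\mcG$ satisfies:
\begin{description}
\item[(i)] $\sum_{y\in A}\tau(y)^p\le C(|A|+k)$;
\item[(ii)] if $|A|\ge k$ and $c'\in\mcG_{\theta^2}$, then at least half of the points $y\in A$ have
$\tau(y)=t_0$ and are not $c'$-flat.
\end{description}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defect}, there is a $t_*$-defective point with probability at most
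$C\theta^{-d}\exp(-\sqrt{t_*}/C)$. In the rest of the proof we use that any subset of a connected set with
$M$ elements can be ordered into a tour of length at most $4M\theta$. To see this, walk around a
spanning tree.

Fix a level $t$ and $M\ge k$. Suppose that a connected set with $M$ elements contains more than
$M/t^{p+1}$ points that are $t$-defective. A third of these satisfy the same condition among
(D1)--(D3). Among them we can select at least $M/(Ct^{p+1+d})\ge M/t^q$ points at mutual distances larger than
$8t\theta$. Keep $j:=\lceil M/t^q\rceil$ of them. They form a $j$-tour of length at most $4t^qj\theta$, and their
events depend on disjoint cones of $\R^n$. By Lemmas~\ref{lem:tours}, \ref{lem:NA} and~\ref{lem:defect}, the
probability that such a tour exists is at most
$$
   C\theta^{-d}(Ct^q)^{nj}\exp(-j\sqrt t/C)\le C\theta^{-d}\exp(-j\sqrt t/(2C)),
$$
provided $t_0$ is large enough. We now fix $t_0$. Since $j\sqrt t\ge(jt^q)^{1/(2q)}\ge k^{1/(2q)}$, we can exclude
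these events for all levels and all $k\le M\le|\mcG|$.

If $\tau(y)=2t>t_0$ then $y$ is $t$-defective. Hence a connected set $A$ with $M\ge k$ elements satisfies
$$
  \sum_{y\in A}\tau(y)^p\le t_0^pM+\sum_t\frac{(2t)^pM}{t^{p+1}}\le CM,\qquad
  |\{y\in A\mid\tau(y)>t_0\}|\le\sum_t\frac M{t^{p+1}}\le\frac M4 .
$$
A smaller connected set is contained in one with $\lceil k\rceil$ elements. This proves~(i).

We turn to flat points. Put $\rho:=4t_0\theta$, let $\chi_{c'}(y)\ge2\rho$, and let $u_1,\dots,u_d$ be independent and
uniform in $B(y,\rho)$. By Lemma~\ref{lem:tube}, with probability at least $1-C\delta$ we have
$\dist(u_s,\spann(c',u_1,\dots,u_{s-1}))>\delta\rho$ for $2\le s\le d$. We always have
$\chi_{c'}(u_1)\ge\chi_{c'}(y)/2$ and $\|u_1\wedge\dots\wedge u_d\|\le(2\rho)^{d-1}$. So, with that probability,
$$
   \dist\big(c',\spann(u_1,\dots,u_d)\big)=\frac{|\det(c',u_1,\dots,u_d)|}{\|u_1\wedge\dots\wedge u_d\|}
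   \ge\frac12\Big(\frac\delta2\Big)^{d-1}\chi_{c'}(y).
$$
Take $\eta:=\frac12(\delta/2)^{d-1}$. By~\eqref{eq:rho}, the expected number of sets of $d$ indices with
$v_i\in B(y,\rho)$ and $r_i\ge\rho_{t_0}$ is at most $C$. As directions and radii are independent, $y$ is $c'$-flat with
probability at most $C\delta$.

If a connected set with $M\ge k$ elements has more than $M/4$ points that are $c'$-flat, then it contains a
$j$-tour of such points, at mutual distances larger than $2\rho$, with $j=\lceil M/C\rceil$ and of length at most
$4M\theta$. By Lemmas~\ref{lem:tours} and~\ref{lem:NA} this has probability at most
$C\theta^{-d}(C\delta)^j$. For a small constant $\delta$ this is at most $C\theta^{-d}\exp(-k/C)$. A union bound over
$M$ and $c'\in\mcG_{\theta^2}$ proves~(ii).
\end{proof}

In the rest of the section we assume the event of Proposition~\ref{prop:event}. Together with
Lemma~\ref{lem:local}, it gives
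\begin{equation}\label{eq:vertices}
   |\{x\mbox{ vertex of $P$}\mid\hat x\in Z\}|\le C(|A(Z)|+k)
   \qquad\mbox{for every connected $Z\subset\IS^d$.}
\end{equation}

\begin{proposition}\label{prop:upper}
For every $c\in\IS^d$, a $c$-monotone path from $x_0$ to $x_1$ has at most
$C\big(d_\IS(\hat x_0,\hat x_1)/\theta+k\big)$ edges.
\end{proposition}

\begin{proof}
Parametrize the path by Euclidean length. For a point $x$ on it put $z:=\ip cx$, so that
$\ip c{\hat x}=zF(\hat x)$. Let $\kappa:=(40t_0)^2\,t_*\theta^2$.

If $|z|>1-\kappa$ then $|\ip c{\hat x}|\ge1-Ct_*\theta^2$ by Lemma~\ref{lem:local}. So $\hat x$ lies in one of the two
caps of radius $C\sqrt{t_*}\,\theta$ centered at $\pm c$. By~\eqref{eq:vertices}, at most
$C(t_*^{d/2}+k)\le Ck$ vertices project into these caps.

The part of the path where $|z|\le1-\kappa$ is a single arc, because $z$ increases. Let $\Gamma$ be its radial
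projection and let $\Delta$ be the total increase of $\psi:=\arcsin z$ along it. At $x_0$ and $x_1$ the numbers $z$
and $\ip c{\hat x}$ differ by at most $Ct_*\theta^2$. The function $\arcsin$ is H\"older continuous of exponent
$\frac12$ on $[-1,1]$, and $u\mapsto\arcsin\ip cu$ is $1$-Lipschitz on $\IS^d$. Hence
\begin{equation}\label{eq:Delta}
   \Delta\le d_\IS(\hat x_0,\hat x_1)+C\sqrt{t_*}\,\theta .
\end{equation}
By~\eqref{eq:vertices} and~\eqref{eq:Delta}, it is enough to prove that $|A(\Gamma)|\le C\Delta/\theta$ whenever
$|A(\Gamma)|\ge k$.

On the arc we have $|\ip c{\hat x}-z|\le2t_*\theta^2\le(1-|z|)/4$, and therefore
$$
  \chi_c(\hat x)^2\ge1-|\ip c{\hat x}|\ge\tfrac34(1-|z|)\ge\tfrac38(1-z^2).
$$
It follows that $\chi_c(\hat x)\ge\frac12\sqrt{1-z^2}\ge\frac12\sqrt\kappa\ge20t_0\theta$. Choose $c'\in\mcG_{\theta^2}$
with $d_\IS(c,c')\le\theta^2$. Call $y\in A(\Gamma)$ {\em good} if $\tau(y)=t_0$ and $y$ is not $c'$-flat. Let $y$ be
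good, and let $x$ be a point of the arc with $\hat x\in B(y,2\theta)$, lying on an edge with set of indices $I$. Then
$$
   \chi_{c'}(y)\ge\chi_c(\hat x)-3\theta\ge\chi_c(\hat x)/2\ge8t_0\theta .
$$
By Lemma~\ref{lem:local}, $v_i\in B(y,4t_0\theta)$ and $r_i\ge\rho_{t_0}$ for all $i\in I$. As $y$ is not $c'$-flat and
$\theta$ is small, the slope of the edge is
$$
   \dist(c,V_I)\ge\eta\,\chi_{c'}(y)-\theta^2\ge\frac\eta4\,\chi_c(\hat x)\ge\frac\eta8\sqrt{1-z^2}.
$$
This means that $\psi$ grows at a rate at least $\eta/8$ while $\hat x$ is in $B(y,2\theta)$.

The curve $\Gamma$ meets $B(y,\theta)$. It is not contained in $B(y,2\theta)$, since $|A(\Gamma)|\ge k\ge C$. As
$\|x\|\ge\frac12$, the part of the arc that projects into $B(y,2\theta)$ has length at least $\theta/2$. Every
point of $\IS^d$ lies in at most $C$ of the caps $B(y,2\theta)$, and at least half of the points of $A(\Gamma)$ are
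good. Therefore $\Delta\ge\theta\,|A(\Gamma)|/C$, as needed.
\end{proof}

\begin{proposition}\label{prop:lower}
Any two vertices $x,x'$ satisfy $d_\IS(\hat x,\hat x')\le C\theta\,(d_P(x,x')+k)$.
\end{proposition}

\begin{proof}
Take a path from $x$ to $x'$ with $l:=d_P(x,x')$ edges. For each of its vertices choose a grid point within
$\theta$ of its projection. Consecutive vertices have a common index, so Lemma~\ref{lem:local} shows that
consecutive grid points $y,y'$ satisfy $d_\IS(y,y')\le4\theta(\tau(y)+\tau(y'))$. Erasing loops, we obtain a
tour $y_1,\dots,y_j$ with the same endpoints and the same property, and with $j\le l+1$. Put
$D:=\sum_s\tau(y_s)$. The tour has length at most $8D\theta$. Hence $d_\IS(\hat x,\hat x')\le(8D+2)\theta$,
and the tour is contained in a connected subset of $\mcG$ with at most $CD$ elements. By the
Cauchy--Schwarz inequality and Proposition~\ref{prop:event}(i),
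$$
   D^2\le j\sum_s\tau(y_s)^2\le C(l+1)(D+k).
$$
This implies $D\le C(l+k)$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{thm:main}(ii).

\section{On the expected number of pivots}\label{sec:expect}

In Theorem~\ref{thm:main}(i) the exceptional event has probability at most $m^{-n}$, and $P$ never has more
than $m^n$ vertices. So this event adds at most $1$ to $\Exp H(P,c)$, and the proof of part~(i) is complete.

For part~(iii) this argument is too crude, since $1/\theta$ may be as small as $\sqrt{\log m}$. We use
the following estimate instead.

\begin{lemma}\label{lem:moment}
If the tails are log-concave, the number $\mathcal V$ of vertices of $P$ satisfies
$\Exp\mathcal V^2\le\theta^{-C}$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the number of nonempty $\Phi_i$, so that $\mathcal V\le\mathcal N^n$. It suffices to show that
\begin{equation}\label{eq:tail}
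   \Prob\{\mathcal N>Ct\theta^{-d}\}\le C\theta^{-d}\exp(-t/C)\qquad\mbox{for all $t\ge1$.}
\end{equation}
If $t>1/T(1)$ then $m\le Ct\theta^{-d}$ by Lemma~\ref{lem:scale}(ii), and there is nothing to prove. Otherwise
choose $s\in[0,1]$ with $T(s)=t\,T(1)$. Except with probability $C\theta^{-d}\exp(-t/C)$, for every $y\in\mcG$
there is a constraint with $v_i\in B(y,\theta)$ and $r_i\ge s$. In that case
$F\ge s\cos2\theta\ge s-2\theta^2$ on $\IS^d$, and $\Phi_i\ne\emptyset$ implies $r_i\ge s-2\theta^2$. By
Lemma~\ref{lem:scale}, the number of indices with $r_i\ge s-2\theta^2$ has mean at most $Ct\theta^{-d}$. The
binomial estimate gives~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $k=1/\theta$. On the event of Proposition~\ref{prop:event} we have $\max_cH(P,c)\le C/\theta$, by
Proposition~\ref{prop:upper}. The complementary event has probability at most
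$\theta^{-C}\exp(-\theta^{-1/C})$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moment}, it adds at most
$C$ to the expected value.

For the converse take $k=\theta^{-1/4}$. The event of Proposition~\ref{prop:event} has probability at least
$\frac12$, and on it $P$ is bounded. The point $c/F(c)$ is feasible, so the optimal vertex $x$ for $c$
satisfies $\ip c{\hat x}\ge F(\hat x)/F(c)\ge1-Ct_*\theta^2$. Hence $d_\IS(\hat x,c)\le Ck\theta\le\alpha/4$. The
same holds for $c_0$ and its optimal vertex $x_0$. Proposition~\ref{prop:lower} now gives
$d_P(x_0,x)\ge\alpha/(2C\theta)-k\ge\alpha/(4C\theta)$, since $\alpha/\theta\ge k^2$.
\end{proof}

\section{Deferred proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:tube} and~\ref{lem:tours}}\label{sec:proof-grid}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
We may assume that $W$ is a hyperplane and that $\delta<1$. Describe a point of $\IS^d$ by its latitude
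$\varphi$ with respect to the great sphere $W\cap\IS^d$ and by its projection to this great sphere. In these
coordinates the volume element is $(\cos\varphi)^{d-1}\le1$ times the product of the volume elements. The points
in the statement have $|\varphi|\le2\delta\rho$, and their projections lie in $B(u,3\rho)\cap W$. This last set
has $(d-1)$-dimensional volume at most $C\rho^{d-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tours}]
To a tour associate the positive integers $k_1:=1$ and $k_s:=\lceil d_\IS(y_{s-1},y_s)/\theta\rceil$ for
$2\le s\le j$. Their sum is at most $2Kj$. So there are at most $\binom{\lfloor2Kj\rfloor}{j}\le(2eK)^j$
possibilities for $(k_1,\dots,k_j)$, and in each of them $\prod_sk_s\le(2K)^j$. Given these integers, there
are at most $C\theta^{-d}$ choices for $y_1$ and at most $Ck_s^d$ choices for each later $y_s$. The total is at
most $C\theta^{-d}(CK)^{(d+1)j}$.
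\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}\label{sec:proof-scale}

The definition of $h$ implies that $\Prob\{r>h\}>0$. So the concave function $\log T$ is finite, and hence
continuous, on a neighborhood of $(-\infty,h]$. In particular $0<w<\infty$. We now take $h=1$.

The function $T$ is continuous from the left. So $\log T$ decreases by at most $1$ on $[1,1+\theta^2]$, and by
more than $1$ on $[1,1+s\theta^2]$ for every $s>1$. Both inequalities in~(i) follow by concavity.

For $r\ge1$, the measure of the cap $\{v\mid r\ip vu\ge1\}$ lies between $(1-1/r)^{d/2}/C$ and $C(r-1)^{d/2}$.
Using $T(1+\theta^2)\ge T(1)/e$ on the left and part~(i) on the right, we obtain
\begin{equation}\label{eq:mass}
   \frac{T(1)\min\{1,\theta\}^d}{C}\le\Prob\{\ip au\ge1\}=\frac1m
   \le C\,\Exp\max\{r-1,0\}^{d/2}\le C\,T(1)\,\theta^d .
\end{equation}
By part~(i) again, $1=T(0)\le\exp(1+\theta^{-2})\,T(1)$. Hence
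$m\min\{1,\theta\}^d\le C\exp(\theta^{-2})$. For large $m$ this forces $\theta\le2(\log m)^{-1/2}<1$.
Then~\eqref{eq:mass} is part~(ii). The lower bound in part~(iii) follows from~(ii), since $T(1)\le1$. \qed

\section{On walks in Delaunay triangulations}\label{sec:walks}

A standard way to locate a query point in a Delaunay triangulation is the {\em visibility walk}. From the
current simplex one crosses any facet that separates the simplex from the query point, until no such facet is
left. For $m$ random points in dimension $d$, walks towards a query point have been expected to take about
$m^{1/d}$ steps since the first incremental algorithms~\cite{Bow}. For visibility walks in the plane this
is the theorem of Devillers and Hemsley~\cite{DeHe}. On the sphere we obtain it in all dimensions.

Let $v_1,\dots,v_m$ be independent and uniform on $\IS^d$. When the origin is interior to their convex hull,
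the radial projections of the facets of the hull form their Delaunay triangulation. In the remaining case,
which is exponentially unlikely, we agree that there are no walks.

\begin{corollary}
For fixed $d\ge1$, the length of the longest visibility walk in this triangulation, over all query points and
all starting simplices, has expected value $\Theta(m^{1/d})$.
\end{corollary}

\begin{proof}
Take $a_i=v_i$. By polarity, the simplices correspond to the vertices of $P$, and adjacent simplices
correspond to adjacent vertices. Let $c$ be the query point and let $I$ be the set of indices of the current
simplex. Write $c=\sum_{i\in I}\mu_iv_i$. The great sphere through the facet opposite to $v_i$ separates the
simplex from $c$ exactly when $\mu_i<0$. Crossing this facet means following the edge of $P$ whose direction $f$
satisfies $\ip{v_i}{f}<0$ and $\ip{v_j}{f}=0$ for the other $j\in I$. Then $\ip cf=\mu_i\ip{v_i}{f}$, which is
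positive exactly when $\mu_i<0$. So the visibility walks towards $c$ are the $c$-monotone paths of $P$, and a
complete walk ends at the optimal vertex. Theorem~\ref{thm:main}(iii), with $c_0=-c$ for the lower bound,
gives the claim.
\end{proof}

\end{document}
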